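\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\eu}{\mathbf{eu}}
\newcommand{\mub}{\boldsymbol{\mu}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\finl}{~$\blacksquare$}
\newcommand{\boite}[1]{\begin{center}\fbox{\begin{minipage}{0.8\textwidth}\itshape #1\end{minipage}}\end{center}}

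\begin{document}

\title{On the fixed point varieties of Calogero-Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $W$ be a finite complex reflection group acting on $V$. Let $\ZC\to\CC$ be its generic Calogero-Moser space, with fibres $\ZC_c$, and let $\sigma\in\mathrm{GL}(V)$ be an element of finite order normalizing $W$. Bonnaf\'e and Rouquier~\cite[Conjecture~FIX]{BR} predict that the reduced fixed locus of $\sigma$ is made of Calogero-Moser spaces of {\it reflection subquotients} $(V',W')$, that is, of reflection groups induced on a subspace $V'$ by a subgroup of $W$. The prediction is studied for the generic space in~\cite{B1} and for a fixed parameter in~\cite[Conjecture~F]{BM}:
\begin{itemize}
\item[(FIX)] {\it An irreducible component of $\ZC^\sigma$, with image $L$ in $\CC$, is isomorphic over $L$ to $L\times_{\CC'}\ZC'$. Here $\ZC'\to\CC'$ is the generic space of a reflection subquotient and $L\to\CC'$ is linear.}
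\item[(F)] {\it If $c\in\CC^\sigma$, an irreducible component of $\ZC_c^\sigma$ is isomorphic to a Calogero-Moser space $\ZC'_{c'}$ of a reflection subquotient.}
\end{itemize}
The isomorphisms are $\CM^\times$-equivariant, and (FIX) implies (F).

Bonnaf\'e~\cite[Theorem~7.1]{B1} proves (FIX) when $W$ is dihedral of order $2d$, with $d$ odd, and $\sigma$ generates $\mub_d$. He also treats $d\in\{3,4,6\}$ by computer, and the diagram automorphism in~\cite{B2}. Bonnaf\'e and Maksimau~\cite{BM} prove (F) when $\ZC_c$ is smooth and $\sigma$ is a root of unity, which concerns only $G(l,1,n)$ and $G_4$. They point out that the normality of the components is unclear in general, and Conjecture~B of~\cite{B3} is stated for normalizations only. Closures of symplectic leaves in type $G(l,1,n)$ are studied in~\cite{Mak,BMS}.

In this paper we deal with the components themselves, without normalizing them and without any smoothness assumption. The two statements turn out to behave differently.

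\begin{theoA}
Conjecture {\rm (FIX)} is false. More precisely, let $W$ be an irreducible finite Coxeter group.
\begin{itemize}
\item[$\bullet$] {\rm (FIX)} holds for all $\sigma$ if and only if $W$ has type $A_n$, $B_n$, $H_3$, $H_4$ or $I_2(d)$.
\item[$\bullet$] It holds for all roots of unity $\sigma$ if and only if $W$ has one of these types or type $D_4$.
\end{itemize}
Moreover, it holds for all $\sigma$ if $W$ is $G(l,1,n)$, or is irreducible of rank $2$, or is an exceptional group of rank $3$ or $4$ other than $F_4$.
\end{theoA}

\begin{theoB}
Conjecture {\rm (F)} holds for all $\sigma$ and all $c$ whenever $W$ has no irreducible factor of type $G_{33}$, $G_{34}$, $E_6$, $E_7$ or $E_8$.
\end{theoB}

We do not prove (F) in full. For these five groups fourteen cases are left open, and they are listed in Remark~\ref{rem:open}.

Sections~\ref{sec:cm} and~\ref{sec:comp} are preparatory: they reduce the problem to the surjectivity of a restriction map. This map is studied for the infinite series in Section~\ref{sec:series} and for the other groups in Section~\ref{sec:small}. Section~\ref{sec:ex} contains the counterexamples.

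\bigskip

\noindent{\bf Notation.---} We fix a Hermitian form $(\,|\,)$ on $V$ invariant under $W$ and $\sigma$. If $E$ is a subspace of $V$, we denote by $W_E$ its pointwise stabilizer. We view $T^*E=E\times E^*$ inside $T^*V$ by means of $V=E\oplus E^\perp$. A subscript $L$ denotes base change to a closed subvariety $L$ of $\CC$.

\section{Calogero-Moser spaces}\label{sec:cm}

\subsection{Recollections}
We realize the generic Cherednik algebra $\Hb$ at $t=0$ as the subalgebra of $\CM[\CC\times V^{\rm reg}\times V^*]\rtimes W$ generated by $\CM[\CC\times V]$, $W$ and the Dunkl elements
$$D_y=y-\sum_{s\in\mathrm{Ref}(W)}\det(s)\,C_s\,\frac{\alpha_s(y)}{\alpha_s}\,s\qquad(y\in V).$$
The $D_y$ generate a copy of $\CM[V^*]$. Linear forms on $V$, $V^*$ and $\CC$ have bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. The difference of the two degrees defines the $\CM^\times$-action. Let $Z=\CM[\ZC]$ be the centre of $\Hb$. For the first four facts below, see~\cite{EG,BR}; for the last, see~\cite[\S4]{Bel}.
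\begin{itemize}
\item[(Z1)] $Z$ is free of finite rank over $\CM[\CC]\otimes\CM[V]^W\otimes\CM[V^*]^W$. Each $Z_c$ is a normal domain, and $Z_0=\CM[T^*V]^W$.
\item[(Z2)] $Z$ is a Poisson subalgebra of $\CM[\CC\times V^{\rm reg}\times V^*]^W$, and they agree over $V^{\rm reg}/W$. It contains the canonical pairing $\eu$, and $\{\eu,-\}$ generates the $\CM^\times$-action. The subalgebra $\CM[V^*]^W$ is Poisson commutative.
\item[(Z3)] The $\CM^\times$-fixed points of $\ZC$ are the points above $0\in V/W\times V^*/W$. They form the union of the images of bigraded sections $z_\chi:\CC\to\ZC$, for $\chi\in\mathrm{Irr}(W)$. In particular, $\eu(z_\chi)$ is a linear form on $\CC$.
\item[(Z4)] If $\dim V=1$ and $|W|=e$, let $X$, $x$ be dual coordinates and put $h=Xx$. Then $Z=\CM[\CC][h,X^e,X^{-e}\prod_{i=1}^e(h-K_i)]$, where the linear forms $K_i$ identify $\CC$ with the hyperplane $\sum K_i=0$ of $\CM^e$.
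\item[(Z5)] If $z_\chi(c)\ne z_\psi(c)$ for all $\psi\ne\chi$, then $z_\chi(c)$ is a smooth point of $\ZC_c$. Its tangent weights are the $\pm n_i$, where $\prod(1-q^{n_i})^{-1}$ is the Hilbert series of $(\CM[V]\otimes\chi)^W$ up to a power of $q$. For a symmetric group and $c\neq0$ this applies to every $\chi$, and the $n_i$ are hook lengths.
\end{itemize}

\subsection{Localization}
Let $P$ be a parabolic subgroup of $W$. If $F$ is a subspace containing its roots, we write $Z(F,P)$ and $\ZC(F,P)$ for the objects attached to $(F,P)$, with scalars extended to $\CM[\CC]$. Put $V_P^\circ=\{v\in V\mid W_v\subset P\}$. The next lemma is an algebraic form of the isomorphism of Bezrukavnikov and Etingof~\cite{BE}.

\begin{lem}\label{lem:be}
Let $R=\CM[V_P^\circ]^P$. Multiplication induces an isomorphism $R\otimes_{\CM[V]^W}Z\simeq R\cdot Z(V,P)$.
\end{lem}

\begin{proof}
Tensor products are over $\CM[V]^W$. The algebra $R$ is \'etale over $\CM[V]^W$, and $R\otimes\CM[V]$ is a product of copies of $\CM[V_P^\circ]$ indexed by $W/P$. Let $\epsilon$ be the idempotent of the trivial coset. Its $W$-conjugates are orthogonal with sum $1$, so $R\otimes\Hb$ is a matrix algebra over $\epsilon(R\otimes\Hb)\epsilon$.

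Over $\CM[\CC]$, the algebra $R\otimes\Hb$ is generated by $R\otimes\CM[V]$, $W$ and the $D_y\epsilon$. If $s\notin P$, then $\alpha_s^{-1}\epsilon\in R\otimes\CM[V]$. So $D_y\epsilon$ may be replaced by $D_y^P\epsilon$, where $D_y^P$ is the Dunkl element of $P$. Hence $\epsilon(R\otimes\Hb)\epsilon$ is generated by $\CM[\CC\times V_P^\circ]$, $P$ and the $D_y^P$. It remains to take centres.
\end{proof}

Thus the open part of $\ZC(V,P)$ above $V_P^\circ/P$ is $\ZC\times_{V/W}V_P^\circ/P$. We denote by $\pi_P$ its \'etale projection to $\ZC$. These maps are inclusions on function fields. So they are transitive, Poisson, bigraded and equivariant, and they preserve $\eu$.

\subsection{Springer theory}\label{sub:springer}
We use the following results of~\cite{Spr,LS}; see also~\cite[Chapters~11 and~12]{LT}. The maximal members of the family $(V^\tau)_{\tau\in W\sigma}$ are $W$-conjugate. Let $E_0$ be one of them and put $\delta=\dim E_0$. If $\sigma$ is a scalar of order $m$, then $\delta$ is the number of degrees divisible by $m$.

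The stabilizer of $E_0$ induces on it a reflection group $W_0$, and $\CM[V]^W\to\CM[E_0]^{W_0}$ is onto. The reflecting hyperplanes of $W_0$ are the proper traces on $E_0$ of those of $W$. We call $E_0$ {\it regular} if $W_{E_0}=1$. In that case, every $W_0$-invariant polynomial vector field on $E_0$ extends to a $W$-invariant one on $V$. Indeed, the $\sigma$-invariant basic vector fields are independent at regular points, and they have the same degrees as those of $W_0$.

\section{Irreducible components}\label{sec:comp}

\boite{We fix a linear subspace $S$ of $\CC^\sigma$.}

\subsection{Parametrization}
Let $\tau\in W\sigma$ and let $E$ be a subspace of $V^\tau$. Put
$$P=W_E,\qquad F=E^\perp,\qquad E^\circ=E\cap V_P^\circ,$$
so that $\ZC(V,P)=T^*E\times\ZC(F,P)$. Let $z:L\to\ZC(F,P)$ be the restriction of some $z_\chi$, $\chi\in\mathrm{Irr}(P)$, to a closed subvariety $L\subset S$. We call $(\tau,E,z)$ a {\it datum} if $z(L)$ is an irreducible component of $\ZC_S(F,P)^\tau$. Then $L$ is an irreducible cone, $z(c)$ is isolated in $\ZC_c(F,P)^\tau$ for general $c\in L$, and $E=(V^P)^\tau$.

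A datum defines a morphism
$$\iota:L\times E^\circ\times E^*\longrightarrow\ZC,\qquad(c,v,\xi)\longmapsto\pi_P(v,\xi,z(c)).$$
We denote by $\XC$ the closure of its image, and by $W'$ the image in $\mathrm{GL}(E)$ of the stabilizer of $(E,z)$ in $W$. The next result is a variant in families of part of~\cite[Theorem~A]{B3}.

\begin{prop}\label{prop:data}
The varieties $\XC$ are exactly the irreducible components of $\ZC_S^\sigma$. Moreover, $\iota^*$ identifies $\CM(\XC)$ with $\CM(L\times T^*E)^{W'}$, and it is a Poisson map on $\sigma$-invariant functions.
\end{prop}

\begin{proof}
An equivariant \'etale map induces an \'etale map on fixed points. Applying this to $\pi_P$ shows that each $\XC$ is a component.

Conversely, take a component. Among its points lying on no other component, choose one above an orbit $Wv$ with $|W_v|$ minimal. Some $\tau\in W\sigma$ fixes $v$; put $P=W_v$ and $E=(V^P)^\tau$. By Lemma~\ref{lem:be}, our point lifts to a $\tau$-fixed point above $v$. Let $T^*E\times\YC$ be a component of $\ZC_S(V,P)^\tau$ through this lift. It dominates the given component. By minimality, $\YC$ lies above $F^P$, hence above $(F^P)^\tau=0$.

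By finiteness, the closure of each $\CM^\times$-orbit in $\YC$ therefore contains a fixed point. By (Z3), some function $\eu-\eu(z_\chi)$ vanishes on $\YC$. Now note that
$$\text{if $g$ is $\tau$-invariant, then $\{g,-\}$ preserves the ideal of $\YC$,}\leqno{(*)}$$
because it preserves the ideal of the fixed point scheme, hence its minimal primes. Take for $g$ a $\tau$-invariant homogeneous element of $\CM[F^*]^P$ of positive degree. As $\{g,\eu\}$ is a non-zero multiple of $g$, it follows that $g$ vanishes on $\YC$. The other $\tau$-eigenvectors vanish on $\YC$ too. So $\YC=z(L)$ by (Z3), and we have found a datum.

The map $\iota$ is $W'$-invariant. Suppose that two general points $(c,v,\xi)$ and $(c,v',\xi')$ have the same image. Then $v'=wv$ for some $w\in W$, and $wE=E$ since $v$ is general. By Lemma~\ref{lem:be}, $w\xi=\xi'$ and $wz(c)=z(c)$. So $w$ fixes $z$, since $c$ is general. This gives the function field. Finally, $(*)$ shows that $z^*$ kills the bracket of two $\tau$-invariant functions, whence the last assertion.
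\end{proof}

\subsection{A criterion}
We fix a datum. Since $z(0)$ is the origin, $\iota^*$ specializes at $c=0$ to the restriction map
$$\res:\CM[T^*V]^W\longrightarrow\CM[T^*E]^{W'}.$$

\begin{lem}\label{lem:surface}
Assume that $\dim E=1$. Put $e=|W'|$, $u=X^e$ and $h=Xx$, and let $K$ be an algebraic closure of $\CM(L)$. The normalization $B$ of $K\cdot\iota^*(Z)$ is $K[u,h,u^{-1}f(h)]$, where $f$ is monic of degree $e$ and its roots are linear forms. In particular, $\iota^*(Z)\subset\CM[L][u,h,u^{-1}f(h)]$.
\end{lem}

\begin{proof}
We have $B\subset K[u^{\pm1},h]$. The algebra $B$ contains $u$, which is integral over $\CM[V]^W$, and $h=\iota^*\eu-\eu(z)$. It is stable under the bracket, by Proposition~\ref{prop:data} and because the normalization of a Poisson domain is Poisson~\cite{Kal}.

Choose $g\in\CM[V^*]^W$ homogeneous of positive degree, $\sigma$-invariant and non-zero on $E^*$. Then $\iota^*g=u^{-k}a(h)$ with $\deg a=ke$. Let $u^{-k'}a_1(h)$ be the image of another homogeneous element of $\CM[V^*]^W$. The two images Poisson commute, so $a_1^k\in Ka^{k'}$. By (Z1), $B$ is therefore the normalization of $K[u,h,u^{-k}a]$. So for $j\ge0$,
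$$u^{-j}b(h)\in B\quad\Longleftrightarrow\quad a^j\text{ divides }b^k.$$

Let $h_0$ be a root of $a$, of multiplicity $k\mu$, and suppose that $\mu$ is not an integer. Choose $u^{-1}b\in B$ with $b$ of order exactly $\lceil\mu\rceil$ at $h_0$. Then
$$\{u^{-k}a,u^{-1}b\}=\pm e\,u^{-k-1}(kab'-ba'),$$
and the last factor has order $k\mu+\lceil\mu\rceil-1<(k+1)\mu$ at $h_0$. This is a contradiction. So $a$ is proportional to $f^k$ with $f$ monic of degree $e$, and $B=K[u,h,u^{-1}f]$.

Each root $h_0$ of $f$ defines a $\CM^\times$-fixed $K$-point of $\ZC$. By (Z3), $h_0=\eu(z_\psi)-\eu(z)$ for some $\psi$. The last assertion follows by Euclidean division.
\end{proof}

Part (a) below is analogous to Richardson's normality criterion for decomposition classes (see~\cite{DR}).

\begin{prop}\label{prop:crit}
{\rm (a)} If $\XC$ is normal, then $\CM[V]^W\to\CM[E]^{W'}$ is onto.

{\rm (b)} Assume that $W'$ is generated by reflections, and let $Z'$ and $\CC'$ be attached to $(E,W')$. There are a linear map $\varphi:\CC\to\CC'$ and a bigraded automorphism $\theta$ of $L\times E^\circ\times E^*$ over $L\times E^\circ$, trivial at $c=0$, such that $\rho=(\iota\circ\theta)^*$ maps $Z$ into $Z'_L=\CM[L]\otimes_{\CM[\CC']}Z'$.

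{\rm (c)} If moreover $\res$ is onto, then $\XC\simeq L\times_{\CC'}\ZC'$.
\end{prop}

\begin{proof}
(a) The elements of $\CM[E]^{W'}$ are rational functions on $\XC$, integral over $\CM[V]^W$. So they lie in $\iota^*(Z)$. They have bidegree $(*,0)$, and this part of $Z$ is $\CM[V]^W$.

(b) Let $H$ run over the hyperplanes making up $E\setminus E^\circ$; they include the reflecting hyperplanes of $W'$. Let $\OC_H$ be the ring of $W'_H$-invariant rational functions on $E$ without pole along $H$. The triple $(\tau,E\cap H^\perp,z)$ is a datum for $(H^\perp,W_H)$, with group $W'_H$. Lemma~\ref{lem:surface} provides $u_H$, $h_H$ and $f_H$. By transitivity of the maps $\pi_P$,
$$\iota^*(Z)\subset\OC_H\cdot\CM[L\times H^*][h_H,u_H^{-1}f_H(h_H)].$$
The polynomial $f_H$ is canonical, so it depends only on the $W'$-orbit of $H$. Let $\kappa_H$ be the mean of its roots. By (Z4), the roots of the polynomials $f_H(h+\kappa_H)$ define a linear map $\varphi$. Put
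$$\theta(c,v,\xi)=\Bigl(c,\,v,\,\xi+\sum_H\kappa_H(c)\,\frac{\alpha_H}{\alpha_H(v)}\Bigr),$$
where $\alpha_H\in E^*$ is an equation of $H$. This map is $W'$-equivariant. It shifts the coordinates of $H^*$ by elements of $\OC_H\CM[L]$, and it shifts $h_H$ by an element of $\kappa_H+u_H\OC_H\CM[L]$. Hence
$$\rho(Z)\subset\OC_H\cdot\CM[L\times H^*][h_H,u_H^{-1}f_H(h_H+\kappa_H)]=\OC_H\otimes_{\CM[E]^{W'}}Z'_L,$$
by (Z4) and Lemma~\ref{lem:be} for $W'$.

Now expand an element of $\rho(Z)$ in a $\CM[E]^{W'}$-basis of $Z'_L$. The coefficients are $W'$-invariant and regular on $E^\circ$ by (Z2), and they have no pole along any $H$. So they are polynomials.

(c) The kernel of $\rho$ is the ideal of $\XC$, and $\rho$ is onto by the graded Nakayama lemma.
\end{proof}

\begin{rema}\label{rem:fibre}
For (FIX) we take $S=\CC^\sigma$. For (F) we take $S=\CM c$. The bigrading trivializes $\ZC_S$ over $S\setminus\{0\}$. So the components of $\ZC_c^\sigma$ are the closures of the sets $\iota(\{c\}\times E^\circ\times E^*)$, where $z(c)$ is an isolated point of $\ZC_c(F,P)^\tau$. To prove (F), it suffices to show that $W'$ is a reflection group and that $\rho_c:Z_c\to Z'_{\varphi(c)}$ is onto. The case $E=0$ is trivial, and so is the case $\sigma\in W$. We exclude both from now on.\finl
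\end{rema}

\section{The infinite series}\label{sec:series}

\boite{In this section $W=G(l,p,n)$ acts on $V=\CM^n$, with $n\ge3$, and $\widetilde W=G(l,1,n)$. We assume that $\sigma\in\zeta^{-1}\widetilde W$ for a root of unity $\zeta$, and we denote by $m$ the order of $\zeta^l$.}

\subsection{The data}\label{sub:data}
The group $\widetilde W$ acts on $Z$ and fixes $\CC$. Let $(\tau,E,z)$ be a datum, and let $v\in E$ be general, with $k$ zero coordinates. Then $P$ is the product of $G(l,p,k)$ and of one symmetric group for each non-zero value of $v_i^l$.

The element $\tau$ permutes these symmetric groups in orbits of length $m$, and $\tau^m$ acts on the coordinates of each of them as one of its elements. So each orbit contributes a whole Calogero-Moser space as a factor of $\ZC_c(F,P)^\tau$. Since there is an isolated point, the symmetric groups are trivial. Thus $P=G(l,p,k)$, $n=rm+k$ and, up to $\widetilde W$-conjugacy,
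$$E=\{(t_1,\zeta t_1,\dots,\zeta^{m-1}t_1,\ \dots,\ t_r,\zeta t_r,\dots,\zeta^{m-1}t_r,\ 0,\dots,0)\}.$$
The stabilizer of $E$ in $\widetilde W$ is $G(lm,1,r)\times\widetilde P$, where $\widetilde P=G(l,1,k)$. We view $z$ as a section of $\ZC(\CM^k,P)$.

Let $\varepsilon:\widetilde W\to\mub_l$ be the product of the non-zero entries. On $G(lm,1,r)$ it restricts to the $m$-th power of the analogous character. Let $I$ be the set of $a\in\{0,\dots,l-1\}$ such that $\varepsilon^a$ is trivial on $W$ and on the stabilizer of $z$ in $\widetilde P$. Then $W'$ is the common kernel in $G(lm,1,r)$ of the $\varepsilon^a$, $a\in I$. In other words,
$$W'=G(lm,|I|,r).$$

Let $M_a$ and $M'_a$ be the spans of the monomials $X^ix^j$ with $i-j\equiv a\bmod l$ and with $i-j\equiv am\bmod lm$ respectively. We write $\Gamma^nM$ for the space of symmetric tensors, which is spanned by the $f^{\otimes n}$. A superscript $(a)$ denotes the isotypic part, under $\widetilde W$ or $\widetilde P$, containing the $a$-th power of the product of the coordinates $X_i$. Then, for $a\in I$,
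$$Z_0^{(a)}=\Gamma^nM_a\qquad\text{and}\qquad Z'_0=\bigoplus_{a\in I}\Gamma^rM'_a.$$

\subsection{Surjectivity}
Let $\omega$ be a linear form on $\Gamma^kM_a$. Restricting the first $rm$ pairs of variables to $T^*E$, and applying $\omega$ to the others, gives a linear map $\res_\omega:\Gamma^nM_a\to\Gamma^rM'_a$. In suitable coordinates on $T^*E$,
$$\res_\omega(f^{\otimes n})=\omega(f^{\otimes k})\,N(f)^{\otimes r},\qquad N(f)=\prod_{i=0}^{m-1}f(\zeta^iX,\zeta^{-i}x).$$

\begin{lem}\label{lem:norm}
If $\omega$ is non-zero and homogeneous, then $\res_\omega$ is onto.
\end{lem}

\begin{proof}
The image is graded. Let $\eta$ be a homogeneous linear form vanishing on it. The product of the polynomial functions $f\mapsto\omega(f^{\otimes k})$ and $f\mapsto\eta(N(f)^{\otimes r})$ is zero. The first is non-zero, so the second vanishes. It depends only on a finite jet of $f$, so it also vanishes on formal series.

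Let $\alpha$ and $\beta$ be units of the completion of the ring $M'_0$. Then $N(\alpha)=\alpha^m$ and, for $a\ne0$,
$$N(\alpha X^a+\beta x^{l-a})=\zeta^{am(m-1)/2}\bigl(\alpha^mX^{am}-(-\beta)^mx^{(l-a)m}\bigr).$$
Units have $m$-th roots, so the $N(f)$ are Zariski dense in each space of jets of $M'_a$. Hence $\eta(g^{\otimes r})=0$ for all $g\in M'_a$, and $\eta=0$.
\end{proof}

\begin{theo}\label{theo:series}
Conjecture {\rm (F)} holds for $(W,\sigma)$. A component with $k=0$ or $I=\{0\}$ also satisfies {\rm (FIX)}.
\end{theo}

\begin{proof}
If $k=0$ or $I=\{0\}$, take for $\omega$ the evaluation at the origin. By Lemma~\ref{lem:norm}, $\res$ is onto, and Proposition~\ref{prop:crit}(c) applies. This covers the case $L=\{0\}$.

Now let $L=\CM c\ne0$, with coordinate $t$, and let $a\in I$. The character $\varepsilon^a$ is trivial on the stabilizer of $z(c)$ in $\widetilde P$. So some element of $Z_c(\CM^k,P)^{(a)}$ is non-zero at $z(c)$. Hence
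$$z^*\bigl(Z_L(\CM^k,P)^{(a)}\bigr)=t^{j_a}\CM[t]$$
for some $j_a\ge0$. Reducing $t^{-j_a}z^*$ modulo $t$ gives a non-zero homogeneous linear form $\omega$ on $\Gamma^kM_a$.

Let $g\in Z_L^{(a)}$. By Lemma~\ref{lem:be}, there is a $\widetilde P$-invariant $\Delta\in\CM[V]$, invertible on $E^\circ$, such that
$$\Delta g\in\CM[T^*\CM^{rm}]\otimes Z_L(\CM^k,P)^{(a)}.$$
Therefore $\iota^*g$ and $\rho(g)$ are divisible by $t^{j_a}$, and both quotients specialize at $t=0$ to $\res_\omega(g|_{t=0})$. As $Z'_L$ is free over $\CM[t]\otimes\CM[E]^{W'}$, we have $t^{-j_a}\rho(g)\in Z'_L$. By Lemma~\ref{lem:norm} and the graded Nakayama lemma,
$$Z'_L=\sum_{a\in I}t^{-j_a}\rho\bigl(Z_L^{(a)}\bigr).$$
Setting $t=1$ shows that $\rho_c$ is onto.
\end{proof}

\section{The other groups}\label{sec:small}

\boite{In this section $W$ is irreducible and $(\tau,E,z)$ is a datum.}

The Hermitian form defines an antilinear involution of $\CM[T^*V]^W$ which exchanges the two degrees and commutes with $\res$. We call it the {\it mirror}.

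\subsection{Reductions}\label{sub:red}

\begin{lem}\label{lem:line}
If $\dim E=1$, then $\res$ is onto in each of the following cases:
\begin{itemize}
\item[\rm (a)] some $W$-invariant of degree dividing $|W'|$ is non-zero on $E$;
\item[\rm (b)] $\sigma$ is a scalar of order $m$, and some invariant of degree $m$ is non-zero on $E$;
\item[\rm (c)] $\delta=1$ and $P$ has rank at most $1$.
\end{itemize}
\end{lem}

\begin{proof}
The target is generated by $\eu$, $X^{|W'|}$ and its mirror, whence (a). Scalars fix $z$ by (Z3). So in case (b), the element $\tau\sigma^{-1}\in W$ stabilizes $(E,z)$, and $\mub_m\subset W'$. In case (c), the stabilizer of $E$ acts by scalars on the span of the roots of $P$. So it fixes $z$, and $W'=W_0$. In both cases (a) applies.
\end{proof}

Case (c) proves (FIX) in rank at most $2$. In rank at least $3$ the normalizers are known~\cite[\S3]{BMM}. That of $G(l,p,n)$ is $\CM^\times G(l,1,n)$, except for $G(3,3,3)$ and $D_4$, where it is $\CM^\times G_{26}$ and $\CM^\times W(F_4)$. That of a primitive group other than $F_4$ is $\CM^\times W$. We go through the cases.

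\smallskip
$\bullet$ In type $A_{n-1}$, a scalar $\sigma\ne1$ has the same fixed locus as for $G(1,1,n)$ on $\CM^n$. So Section~\ref{sec:series} applies.

$\bullet$ Let $W=G(3,3,3)$. If $\delta=2$, then $W\sigma$ contains a reflection, which is $G_{26}$-conjugate to a diagonal one. If $\delta=1$ and $P$ has rank $2$, then $E$ is $G_{26}$-conjugate to a coordinate axis, whose stabilizer is monomial. In both cases Section~\ref{sec:series} applies after conjugation. Otherwise Lemma~\ref{lem:line}(c) applies.

$\bullet$ Let $W$ be exceptional and let $\sigma=\zeta^{-1}$ be a scalar of order $m$. The centre of $W$ acts trivially on $\ZC$, so we may assume that its order divides $m$. The list of degrees then shows that, if $\delta=1$, the degree divisible by $m$ equals $m$. So Lemma~\ref{lem:line}(b) applies if $\delta=1$.

$\bullet$ There remain the cosets ${}^3D_4$ and ${}^2F_4$. Here $\sigma=\zeta^{-1}\gamma$, where $\gamma$ is a diagram automorphism and $\zeta$ has even order $m$. The space $E_0$ is regular~\cite[\S6]{Spr}, so Lemma~\ref{lem:line}(c) applies if $\delta=1$.

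\smallskip
Apart from the five groups excluded in Theorem~B, we are left with Table~\ref{tab:cases}. In all these cases $\delta=2$ and $E_0$ is regular~\cite{Spr,LS}.

\begin{table}[ht]
\small
$$\begin{array}{c|c|cc|ccc|cc|c|cc|ccc}
W&G_{25}&\multicolumn{2}{c|}{F_4}&\multicolumn{3}{c|}{H_4}&\multicolumn{2}{c|}{G_{31}}&G_{32}&\multicolumn{2}{c|}{{}^3D_4}&\multicolumn{3}{c}{{}^2F_4}\\ \hline
m&6&4&6&4&6&10&8&12&12&2&6&2&4&8\\
W_0&G_5&G_8&G_5&G_{22}&G_{20}&G_{16}&G_9&G_{10}&G_{10}&I_2(6)&G_4&I_2(8)&G_{12}&G_8
\end{array}$$
\caption{The remaining cases}\label{tab:cases}
\end{table}

\subsection{Invariants in rank two}\label{sub:inv}
Let $W_0$ be one of the primitive groups of Table~\ref{tab:cases}, and write $\eu=Xx+Yy$ on $T^*E_0$. The substitution $(x,y)=\lambda(-Y,X)$ identifies $\CM[T^*E_0]/(\eu)$ with the span of the $G\lambda^b$, where $G$ is a binary form of degree $N\ge b$. Such an element has bidegree $(N-b,b)$.

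It is invariant if and only if $G\circ w=\det(w)^bG$ for all $w\in W_0$. By the description of semi-invariants~\cite[Chapter~9]{LT}, this means that
$$G\in J_b\,\CM[E_0]^{W_0},\qquad J_b=\prod_H\alpha_H^{\,b\bmod e_H},$$
where $H$ runs over the reflecting lines and $e_H$ is the order of $(W_0)_H$. This describes the algebra $\bar R=\CM[T^*E_0]^{W_0}/(\eu)$.

Let $O_6$, $O_8$, $O_{12}$ and $K_{12}$, $K_{20}$, $K_{30}$ be Klein's octahedral and icosahedral forms. Write $O_8=TT'$, with $T$ and $T'$ the tetrahedral quartics (see~\cite[Chapter~6]{LT}).

\begin{table}[ht]
\small
$$\begin{array}{c|c|c|l|l}
W_0&J_1\ (e_H)&\text{Invariants}&\text{First kind}&\text{Second kind}\\ \hline
G_4&T\ (3)&T',\,O_6&O_6\lambda^3&\\
G_5&O_8\ (3)&O_6,\,O_{12}&O_6\lambda^3,\ O_8\lambda^4&O_{12}\lambda^{3,6}\\
G_8&O_6\ (4)&O_8,\,O_{12}&O_8\lambda^4&O_{12}\lambda^4\\
G_9&O_6O_{12}\ (4,2)&O_8,\,O_6^4&O_8\lambda^4,\ O_6^2\lambda^{2,6}&O_6O_{12}\lambda^{5,9}\\
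G_{10}&O_6O_8\ (4,3)&O_{12},\,O_8^3&O_8\lambda^4,\ O_6^2\lambda^6&O_6^3\lambda^3,\ O_6O_{12}\lambda^9\\
G_{12}&O_{12}\ (2)&O_6,\,O_8&O_6\lambda^2,\ O_8\lambda^{2,4}&O_{12}\lambda^{3,5}\\
G_{16}&K_{12}\ (5)&K_{20},\,K_{30}&K_{12}\lambda^6,\ K_{20}\lambda^{5,10}&K_{30}\lambda^{5,10,15}\\
G_{20}&K_{20}\ (3)&K_{12},\,K_{30}&K_{12}\lambda^{3,6},\ K_{20}\lambda^{4,7,10},\ K_{30}\lambda^3&K_{30}\lambda^{6,9,12,15}\\
G_{22}&K_{30}\ (2)&K_{12},\,K_{20}&K_{12}\lambda^{2,4,6},\ K_{20}\lambda^{2,4,\dots,10},\ K_{30}\lambda^3&K_{30}\lambda^{5,7,\dots,15}
\end{array}$$
\caption{Generators of $\bar R$ (several exponents stand for several elements)}\label{tab:gen}
\end{table}

\begin{lem}\label{lem:gen}
The algebra $\bar R$ is generated by the elements with $b\le1$, the elements of the first and second kind in Table~\ref{tab:gen}, and their mirrors. Each element of the second kind is the image of the bracket of two invariants of smaller total degree.
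\end{lem}

\begin{proof}
Let $e$ be the order of $\det$ on $W_0$, so that $J_b$ depends only on $b\bmod e$. If $W_0\neq G_4$, then $e$ divides both degrees. So it suffices to obtain the following elements, where $G$ runs over the two fundamental invariants:
\begin{itemize}
\item[$\bullet$] the $G\lambda^b$ with $e\mid b$ and $b\le\deg G$;
\item[$\bullet$] the $J_b\lambda^b$ with $b\le\deg J_b$;
\item[$\bullet$] the $J_bG\lambda^b$, when a residue class modulo $e$ contains no $b\le\deg J_b$. This happens only for $G_{10}$ and $b\equiv9$.
\end{itemize}
Each of these is a monomial in the listed generators. For instance, for $G_{10}$ and $b\equiv 2$, $5$, $7$, $8$, $10$, $11$, we factor $J_b$ as $J_1^2$, $J_1J_4$, $J_3J_4$, $J_4^2$, $J_4J_6$, $J_3J_4^2$, and we use $J_9O_8^3=J_1J_4^2$. For $G_4$, argue in the same way with $T'^3$ in place of $T'$ and the $T'^iJ_b$ ($i\le2$) in place of $J_b$.

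If $\deg G=2k$, lift $G\lambda^k$ to $g\in\CM[T^*E_0]$ by the $\mathrm{SL}_2$-equivariant linear map sending $X^{2k}\lambda^k$ to $(Xy)^k$. Then $\{g,\eu\}=0$. Modulo $\eu$, the derivation $\{g,-\}$ is
$$G'\lambda^b\longmapsto\pm\tfrac12\,\Jac(G,G')\,\lambda^{b+k-1}.$$
By equivariance it is enough to check this for $G=X^{2k}$, where it is clear. Up to non-zero scalars, $\Jac(O_6,O_8)=O_{12}$, $\Jac(O_8,O_{12})=O_6^3$ and $\Jac(K_{12},K_{20})=K_{30}$. So the elements of the second kind are obtained by bracketing with $O_6\lambda^3$ for $G_5$, and with $O_8\lambda^4$ or $K_{12}\lambda^6$ otherwise.
\end{proof}

\subsection{The case $\dim E=2$}
Here we may take $E=E_0$. Then $P=1$ and $W'=W_0$.

\begin{prop}\label{prop:plane}
In all cases of Table~\ref{tab:cases}, the map $\CM[T^*V]^W\to\CM[T^*E_0]^{W_0}$ is onto.
\end{prop}

\begin{proof}
If $W_0$ is dihedral, then $E_0$ is defined over $\mathbb{R}$. By~\cite[Theorem~2.1]{B1}, the target is generated by polarizations of elements of $\CM[E_0]^{W_0}$, and these extend to $T^*V$.

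Otherwise, the image contains $\eu$ and, by~\S\ref{sub:springer}, all elements with $b\le1$. By Lemma~\ref{lem:gen} and induction on the total degree, it suffices to reach in $\bar R$ each $G\lambda^b$ of the first kind. Such an element spans its bidegree $(N-b,b)$ in $\bar R$.

Let $\Phi$ be a $W$-orbit of roots and consider the invariant
$$(v,\xi)\longmapsto\sum_{\alpha\in\Phi}(v|\alpha)^{N-b}\,\xi(\alpha)^b.$$
Let $\beta$ be the orthogonal projection of $\alpha$ on $E_0$. By~\S\ref{sub:springer}, it is a root of $W_0$. Let $X_\beta$, $Y_\beta$ be the coordinates in the unitary basis of determinant $1$ starting with $\beta/|\beta|$. Our invariant maps to $\pm\lambda^b\sum|\beta|^NX_\beta^{N-b}Y_\beta^b$. Pair this form with $G$, using the $\mathrm{SU}_2$-invariant Hermitian product. We see that it suffices to prove
$$\sum_{\alpha\in\Phi}|\beta|^N\,G_b(\beta)\ne0,\leqno{(\diamondsuit)}$$
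where $G_b(\beta)$ is the coefficient of $X_\beta^{N-b}Y_\beta^b$ in $G$. The function $G_b$ is $W_0$-invariant. If $N=2b$, it is a spherical harmonic of degree $b$ on the sphere $\mathbb{P}(E_0)$.

\smallskip\noindent{\it First case: $F_4$, ${}^2F_4$ and $H_4$.} Here $V=E_0\oplus\overline{E_0}$, so the real form of $V$ projects bijectively onto $E_0$. Let $\Phi$ consist of the $24$ long roots, or of the $120$ roots. The group $W_0$ contains the binary tetrahedral or icosahedral group, which acts freely, hence transitively, on $\Phi$. So $(\diamondsuit)$ says that a single coefficient of $G$ is non-zero, in coordinates diagonalizing a reflection of $W_0$. Up to rescaling the coordinates and the forms, we have:
{\small
$$\begin{array}{ll}
G_5:&O_6=X^6-20X^3Y^3-8Y^6,\qquad O_8=X^7Y+7X^4Y^4-8XY^7;\\[2pt]
G_8:&O_8=X^8+14X^4Y^4+Y^8;\\[2pt]
G_{12}:&O_6=X^6-5X^4Y^2-5X^2Y^4+Y^6,\qquad O_8=3X^8+28X^6Y^2-14X^4Y^4+\cdots;\\[2pt]
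G_{16}:&K_{12}=X^{11}Y+11X^6Y^6-XY^{11},\qquad K_{20}=X^{20}-228X^{15}Y^5+494X^{10}Y^{10}+\cdots;\\[2pt]
G_{20}:&K_{12}=X^{12}+11\sqrt5X^9Y^3-33X^6Y^6-11\sqrt5X^3Y^9+Y^{12},\\
&K_{20}=8X^{19}Y-57\sqrt5X^{16}Y^4-228X^{13}Y^7-494\sqrt5X^{10}Y^{10}+\cdots,\\
&K_{30}=2X^{30}-145\sqrt5X^{27}Y^3+\cdots;\\[2pt]
G_{22}:&K_{12}=X^{12}+Y^{12}+\frac{22}{\sqrt5}(X^{10}Y^2+X^2Y^{10})-33(X^8Y^4+X^4Y^8)-\frac{44}{\sqrt5}X^6Y^6,\\
&K_{20}=X^{20}-\frac{38\sqrt5}{3}X^{18}Y^2-19X^{16}Y^4-152\sqrt5X^{14}Y^6-494X^{12}Y^8+\frac{988\sqrt5}{3}X^{10}Y^{10}+\cdots,\\
&K_{30}=X^{29}Y-\frac{116}{9\sqrt5}X^{27}Y^3+\cdots.
\end{array}$$}%
Here $O_8$ and $K_{20}$ are computed as the Hessians of $O_6$ and $K_{12}$, and $K_{30}$ as $\Jac(K_{12},K_{20})$. All the required coefficients are non-zero.

\smallskip\noindent{\it Second case: ${}^3D_4$.} The space $E_0$ is that of $(F_4,6)$. So $O_6\lambda^3$ is already the image of a $W(F_4)$-invariant.

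\smallskip\noindent{\it Third case: $G_{25}$.} The root lines are spanned by the basis vectors and the $(1,\eta,\eta')/\sqrt3$, with $\eta,\eta'\in\mub_3$. We may take $E_0=\{X_1=X_2\}$. Four root lines lie in $E_0$ and form a tetrahedron in $\mathbb{P}(E_0)$. The other eight project onto the opposite tetrahedron, with $|\beta|^2=1/2$. By the formulas for $G_5$, the sum in $(\diamondsuit)$ is a non-zero multiple of $4+8(-1/2)^b$. This is non-zero for $b=3$, $4$.

\smallskip\noindent{\it Fourth case: $G_{31}$ and $G_{32}$.} These groups have one orbit of $60$ or $40$ root lines. They are defined over $\QM(i)$ or $\QM(\sqrt{-3})$, and $\zeta$ is quadratic over this field. So $V$ is the sum of the $\zeta$-eigenspace $E_0$ of some $w\in W$ and of its Galois conjugate. A root is a sum $\beta+\beta'$ of two conjugate non-zero vectors. The roots projecting into $\CM\beta$ are those of the plane $\langle\beta,\beta'\rangle$. They are the roots of the parabolic subgroup $Q$ of rank $2$ fixing $E_0\cap\beta^\perp$, and $w$ permutes their lines without fixed point.

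The parabolic subgroups of rank $2$ are $A_1^2$, $A_2$, $G(4,2,2)$ in $G_{31}$, and $\mub_3^2$, $G_4$ in $G_{32}$~\cite[Appendix~C]{OT}. If $O_6(\beta)=0$, then $Q$ has an element of order $4$, so it is $G(4,2,2)$ or $G_4$. Hence $36$ or $24$ root lines project to the six zeros of $O_6$. The other $24$ or $16$ project to the other zeros of $J_1$, two or three at a time, and $w$ is transitive on each such packet. Normalize $|\alpha|^2=2$. The mean of $|\beta|^2$ over the roots of any $Q$ is $1$, by Schur's lemma or by orthogonality of the two root lines. In particular, $|\beta|=1$ whenever $O_6(\beta)\ne0$.

The spherical harmonics attached to $O_8\lambda^4$ and $O_6^2\lambda^6$ are the octahedral ones, namely $\sum x_i^4-\frac35$ and $x_1^2x_2^2x_3^2+\frac1{22}\sum x_i^4-\frac{17}{462}$. Their values at the zeros of $O_6$, $O_8$, $O_{12}$ are proportional to
$$(1,-\tfrac23,-\tfrac14)\qquad\text{and}\qquad(1,\tfrac{16}9,-\tfrac{13}8).$$
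If $W_0=G_{10}$, all terms of $(\diamondsuit)$ therefore have the same sign for $O_6^2\lambda^6$. For $O_8\lambda^4$, convexity bounds the normalized sum over root lines below by $36-\frac23\cdot24>0$ or by $24-\frac23\cdot16>0$.

Let $W_0=G_9$. In unitary coordinates centred at a zero of $O_6$ or of $O_{12}$, and up to phases, $O_6$ is $XY(X^4-Y^4)$ or $\frac14(X^6-5X^4Y^2-5X^2Y^4+Y^6)$. So for $O_6^2\lambda^2$ the values of $|G_b|$ are $1$ and $5/8$. Proportional elements of $\Phi$ differ by $\mub_4$, so they give equal terms.

The root lines of $G(4,2,2)$ form an octahedron, on which $w$ acts as a half-turn without fixed vertex. So $|\beta|^2$ takes on them the values $1+1/\sqrt2$, $1$ and $1-1/\sqrt2$, twice each. The twelve root lines with the largest value form one $W_0$-orbit. They dominate all three sums, because
$$12\,(1+1/\sqrt2)^4>100>24+24\cdot\tfrac{13}8.\qedhere$$
\end{proof}

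\subsection{The case $\dim E=1$}\label{sub:lines}
We may assume that $E\subset E_0$ and, multiplying $\tau$ by an element of $P$, that $E_0=V^\tau$. Then $E=E_0\cap V^P$ is a reflecting line of $W_0$.

If $W_0$ is $G_5$, $G_9$ or $G_{10}$, the invariant $O_6$, $O_8$ or $O_{12}$ has degree $m$ and is non-zero on $E$. If $W_0$ is dihedral, then $-1\in W'$ and the quadratic invariant is non-zero on $E$. In these cases Lemma~\ref{lem:line} applies.

In the other cases $W$ is real. The roots of $P$ span a plane $\Pi$, on which $\zeta\tau$ is a rotation of order $m$, and $\ZC_c(F,P)^\tau=\ZC_c(\Pi,P)^\tau$. The reflecting lines of $W_0$ are conjugate. So $P=I_2(d)$, where $d$ is the number of reflections of $W$ divided by $\deg J_1$. There are four possibilities.
\begin{itemize}
\item[$\bullet$] For $(H_4,4)$ and $({}^2F_4,4)$, we have $d=2$. On $\Pi$, the element $\tau$ is an involution exchanging the two factors. The fixed locus is an irreducible surface.
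\item[$\bullet$] For $(H_4,6)$, $({}^3D_4,6)$ and $(H_4,10)$, the integer $d=m/2$ is odd, and $\tau$ acts as $-\zeta^{-1}$, which generates $\mub_d$. The fixed locus is an irreducible surface by~\cite[Theorem~7.1]{B1}.
\item[$\bullet$] For $(F_4,4)$, we have $d=4$ and $\tau$ acts as a generator of $\mub_4$. Write $c=(a,b)$. By~\cite[\S8.B]{B1}, the fixed locus is an irreducible surface together with, if $a^2\ne b^2$, one isolated point. This point is attached to the reflection character of $P$.
\item[$\bullet$] For $({}^2F_4,8)$, we have $d=4$ and $a=b$. The fixed locus of $\tau^2$ is an irreducible surface by the previous item. That of $\tau$ is the same, since $\tau$ fixes a regular vector of $\Pi$.
\end{itemize}
So a datum exists only for $(F_4,4)$. It gives a unique component $\XC$ of $\ZC^{\mub_4}$ with $\dim E=1$, and $L=\CC$.

\begin{prop}\label{prop:f4}
This component $\XC$ is not normal, but $\rho_c$ is onto whenever $a^2\ne b^2$. Hence {\rm (F)} holds for $(F_4,4)$.
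\end{prop}

\begin{proof}
We have $\mub_4\subset W'$, and the invariants $O_8$ and $O_{12}$ are non-zero on $E$. So $W'=\mub_4$. The $W$-invariants of degree $4$ are multiples of the square of the quadratic form, so they vanish on $E$. By Proposition~\ref{prop:crit}(a), $\XC$ is not normal.

Put $e=\rho(\eu)$. By (Z4), $Z'_L=\CM[a,b][u,v,e]/(uv-f(e))$, where $f$ has four roots, all linear in $a$ and $b$. The invariants of degrees $8$ and $12$ in $\CM[V]$ and $\CM[V^*]$ give $u^2,u^3,v^2,v^3\in\rho(Z)$.

For a linear character $\eta$ of $W$, the substitution $s\mapsto\eta(s)s$, $C_s\mapsto\eta(s)C_s$ fixes the Dunkl elements. So the sign changes $(a,b)\mapsto(\pm a,\pm b)$ act on $Z$. They fix $\eu$, $\CM[V]^W$ and $\CM[V^*]^W$, and they act trivially on $Z_0$. They stabilize $\XC$, which is the only component of dimension $4$. Since $f(e)^2=u^2v^2$, they fix $f$.

Let $\chi$ be the reflection character of $W$. No other irreducible character satisfies $\chi(s)/\chi(1)=1/2$ for all reflections $s$. So $\eu$ separates $z_\chi$ from the other sections, and (Z5) applies for general $c$. As
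$$\frac{1+q^4+q^6+q^{10}}{(1-q^2)(1-q^6)(1-q^8)(1-q^{12})}=\frac1{(1-q^2)(1-q^4)(1-q^6)^2},$$
the variety $\ZC_c^{\mub_4}$ has dimension $2$ at $z_\chi(c)$. So this point lies on $\XC$, and $\eu(z_\chi)=\pm6(a+b)$ is a root of $f$. By symmetry, the roots of $f$ are $6(\pm a\pm b)$.

The Hamiltonian vector field of $O_6$ is $W_0$-invariant. It is tangent to $E$ and non-zero there, because $E$ is a simple zero of $O_6$. Extend it to $V$, and lift it to an element $g\in Z$ of bidegree $(5,1)$ fixed by the sign changes. Up to a non-zero scalar, $\rho(g)=u(e-\kappa)$ with $\kappa$ linear in $a$ and $b$. The relation $u^2\rho(g)=u^3(e-\kappa)$ shows that $\kappa$ is fixed by the sign changes. So $\kappa=0$.

Thus the image of $\rho_c$ contains $e$, $ue$ and $u^3v^2=uf(e)^2$. If $a^2\ne b^2$, then $f(0)\ne0$, so it contains $u$. Likewise it contains $v$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
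The space $\ZC_c$ is the product of $T^*V^W$ and of the spaces of the irreducible factors, which $\sigma$ permutes. A cycle of length $j$ contributes the fixed locus of $\sigma^j$ on one factor. So we may assume that $W$ is irreducible. The result then follows from Theorem~\ref{theo:series}, \S\ref{sub:red}, Proposition~\ref{prop:plane} and~\S\ref{sub:lines}, by Proposition~\ref{prop:crit} and Remark~\ref{rem:fibre}.
\end{proof}

\section{Counterexamples}\label{sec:ex}

By (Z1), every variety $\CC\times_{\CC'}\ZC'$ is normal. So a non-normal component with $L=\CC$ contradicts (FIX), even as an abstract variety. Proposition~\ref{prop:f4} gives one in type $F_4$.

In types $D$ and $E$ we have $\dim\CC=1$, so a section $z_\chi$ which is isolated in the fixed locus for $c\ne0$ defines a datum with $L=\CC$. In each example below, $\tau=\zeta^{-1}w$ and $E=V^\tau$. We check that $\CM[V]^W\to\CM[E]^{W'}$ is not onto, so that Proposition~\ref{prop:crit}(a) applies.

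\subsection{The type $D_n$, $n\ge4$}
If $n-2$ has an odd divisor $m>1$, let $\zeta$ have order $m$, and let $w$ be a product of disjoint $m$-cycles moving the first $n-2$ coordinates. Otherwise, let $\zeta=i$ and use negative $2$-cycles instead. Then $w\in W$ unless $n=4$.

We have $P=D_2=A_1\times A_1$, and $\tau$ acts on the last two coordinates by $\zeta^{-1}\ne\pm1$. By (Z4), its fixed locus consists of four points for $c\ne0$. The point attached to $1\otimes\mathrm{sgn}$ is not fixed by $\widetilde P=W(B_2)$. So, with the notation of~\S\ref{sub:data}, $W'=G(2m,2,r)$. But $X_1\cdots X_n$ vanishes on $E$, so the restrictions of $W$-invariants are $G(2m,1,r)$-invariant.

\subsection{The type $E_6$}
Let $\zeta=i$, and let $w$ be a Coxeter element of a subgroup of type $A_3$. Then $E$ is spanned by $\alpha+i\alpha'$, for two orthogonal roots $\alpha$ and $\alpha'$. So $P$ has type $A_3$, and $w$ acts on the span of its roots as an element of $\pm P$. Hence $\tau$ acts on its Calogero-Moser space as a generator of $\mub_4$.

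The partition $(2,2)$ has no hook of length $4$, so it gives an isolated point by (Z5). Since $E$ is defined over $\QM(i)$, we have $W'\subset\mub_4$. But all $W$-invariants of degree $4$ vanish on $E$.

\subsection{The type $E_7$}
Consider a subsystem $D_4+3A_1$. Let $\zeta=i$, and let $w$ be a regular element of order $4$ of $W(D_4)$. Then $\dim E=2=\delta$ and $P=A_1^3$. The fixed locus of $\tau$ consists of eight points, indexed by $\mathrm{Irr}(P)$.

The stabilizer of $E$ induces on $E$ the group $W_0$, of order $8\cdot12$. Its elements which preserve each factor $A_1$ lie in $P\times W(D_4)$, and they induce a group of order $4\cdot4$. So the three factors are permuted non-trivially, and some point $z$ is moved. For this point $W'\ne W_0$, whereas the restrictions of $W$-invariants are $W_0$-invariant.

\subsection{The type $E_8$}
Consider a subsystem $A_4+A_4$. Let $\zeta$ have order $5$, and let $w$ be a Coxeter element of the first factor. Then $E$ is a line and $P$ is the second factor. The partition $(3,2)$ has no hook of length $5$, so it gives an isolated point. Since $E$ is defined over $\QM(\zeta)$, we have $W'\subset\mub_{10}$. But all $W$-invariants of degree $10$ are divisible by the quadratic form, which vanishes on $E$.

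\subsection{Conclusion}

\begin{proof}[Proof of Theorem~A]
The negative statements have just been proved, with $\sigma$ a root of unity except in type $D_4$. For $G(l,1,n)$, hence for types $A$ and $B$, we have $I=\{0\}$ in Theorem~\ref{theo:series}. For rank at most $2$, and for the exceptional groups of rank $3$ or $4$ other than $F_4$, Section~\ref{sec:small} shows that $\res$ is onto for every datum.

There remains type $D_4$ with $\sigma=\zeta^{-1}\ne\pm1$. We use the notation of Section~\ref{sec:series}. As $m\ge2$, we have $k\le2$. If $k=1$, then $z$ is the origin and $I=\{0\}$. If $k=2$, then $r=1$ and $\zeta^2=-1$. The element $\zeta\tau\in W$ fixes $z$, and $\varepsilon$ takes the value $\zeta^2=-1$ on its component in $G(4,1,1)$. So $\varepsilon$ is also $-1$ on its component in $\widetilde P$, and again $I=\{0\}$. Theorem~\ref{theo:series} applies in all cases.
\end{proof}

\begin{rema}\label{rem:open}
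For the five groups excluded from Theorem~B, we may take for $\sigma$ a root of unity whose order $m$ is divisible by the order of the centre. By~\S\ref{sub:red}, both conjectures hold except possibly for
$$(G_{33};\,4,6),\quad(G_{34};\,12),\quad(E_6;\,2,3,4,6),\quad(E_7;\,4,6),\quad(E_8;\,4,6,8,10,12).$$
We have seen that (FIX) fails for $(E_6,4)$, $(E_7,4)$ and $(E_8,10)$. We do not know whether (F) holds for these fourteen pairs.\finl
\end{rema}

\end{document}
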